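\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\andspace}{\quad \text{and} \quad}
\newcommand{\Lab}{L_K^{\textup{ab}}}
\newcommand{\F}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The exchange property for separated graph algebras]{A short proof of Lolk's theorem on exchange rings and real rank zero $C^*$-algebras of finitely separated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lolk proved that the tame algebras of a finitely separated graph are exchange rings precisely when the graph satisfies Condition (K). This is also equivalent to essential freeness of the associated partial action, and to the algebras being limits of classical graph algebras with the exchange property. We give a short proof of the whole theorem. The edges are oriented by means of a total order, and the classical graphs are then read off from finite-dimensional commutative subalgebras.
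\end{abstract}

\maketitle

\section*{Introduction}
A \textit{finitely separated graph} $(E,C)$ consists of a directed graph $E$ and, at each vertex, a partition of the incoming edges into finite sets. Ara and Goodearl \cite{AG2,AG} attached algebras to such graphs by imposing the Cuntz--Krieger relations on each of these sets separately. Ara and Exel \cite{AE,AE2} then introduced the \textit{tame} quotients $\Lab(E,C)$, $\mathcal{O}(E,C)$ and $\mathcal{O}^r(E,C)$, which are governed by a partial action $\theta^{(E,C)}$ of the free group on the edges.

In \cite[Theorem 6.13]{Lolk}, Lolk determined when the tame algebras are \textit{exchange rings}, which for $C^*$-algebras means \textit{real rank zero} \cite[Theorem 3.8]{Ara}. The answer is a graph-theoretic Condition (K), under which the algebras degenerate to classical graph algebras or to limits of these. His proof, the only one known to us, reaches this degeneration through a chain of reductions. The graph is cut down to a finite complete subgraph, made bipartite, and replaced by a sufficiently late term of the Ara--Exel sequence $(E_n,C^n)$, whose edges are sorted into four types and oriented. The way back uses the crossed product description of the tame algebras, dynamical and Kakutani equivalence \cite{AL}, and a theorem of Arklint, Gabe and Ruiz on corners of graph algebras \cite{AGR}.

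We prove the same theorem (Theorem~\ref{thm:Main}) without any of these steps, working in the given graph and the given algebra throughout. From each pair $\{e,e^*\}$ we select one element, in such a way that the selected elements have orthogonal ranges. Finitely many of them determine a finite-dimensional commutative algebra, and its minimal projections are the vertices of the required classical graph. Essential freeness follows from a contraction argument, and all the converse implications come from a single periodic point. No result of \cite{Lolk} is used. The results we do quote are listed in Remark~\ref{rem:Quoted}, and none of them concerns separated graphs.

Several ideas are borrowed. Reversing edges in order to obtain a classical graph goes back to Duncan \cite{Duncan} and Lolk \cite{Lolk,Lolk2}. Our way of choosing which edges to reverse is the ordering argument of Aspvall, Plass and Tarjan for $2$-satisfiability \cite{APT}, and the word \textit{gate} comes from train tracks \cite{BH}. Building a graph from minimal projections is modelled on the Krieger cover of a sofic shift, as used by Carlsen \cite{Carlsen}, while approximation by the subalgebras generated by finitely many edges is due to Raeburn and Szyma\'nski \cite{RS}. Lemma~\ref{lem:Exhaust} is a variant of \cite[Lemma 6.8]{Lolk}. The periodic point of Lemma~\ref{lem:Periodic} is constructed as in \cite[Lemma 6.10]{Lolk}; we observe that it detects every failure of Condition (K), so that quotient graphs are not needed.

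Section 1 fixes the terminology. We orient the edges in Section 2 and construct the classical graphs in Section 3. Section 4 deals with the dynamics and completes the proof.

\section{Preliminary definitions}
This section restates the relevant definitions from \cite{Lolk} in a form which treats edges and inverse edges alike. Paths and words are read from right to left, and $K$ is any field with involution.

\begin{definition}
A \textit{finitely separated graph} $(E,C)$ is a graph $E=(E^0,E^1,r,s)$ with a family $C=\bigsqcup_{v \in E^0} C_v$, where $C_v$ partitions $r^{-1}(v)$ into finite non-empty sets. The \textit{double} $\hat{E}$ has vertex set $E^0$ and edges $e$ and $e^{-1}$ for $e \in E^1$, where $e^{-1}$ runs from $r(e)$ to $s(e)$. We call the edges of $\hat{E}$ \textit{letters}. The letters with source $v$ are partitioned into the \textit{gates at $v$}, namely the sets
$$\{e\} \text{ for } e \in s^{-1}(v) \andspace X^{-1} \text{ for } X \in C_v.$$
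For letters $a$ and $b$, write $a \to b$ if $r(a)=s(b)$ and the letters $a^{-1}$ and $b$ lie in different gates. Then
\begin{equation}\label{eq:Sym}
a \to b \quad \Leftrightarrow \quad b^{-1} \to a^{-1}.
\end{equation}
A word $a_n \cdots a_1$ is an \textit{admissible path} if $a_1 \to \cdots \to a_n$. If also $a_n \to a_1$, it is a \textit{cycle} based at $s(a_1)$. Inverses and cyclic permutations of cycles are cycles. In any graph, a \textit{closed path} is a path of positive length which ends where it starts, and it is \textit{base-simple} if it does not visit this vertex in between.
\end{definition}

\begin{definition}
A letter is \textit{live} (in \cite{Lolk}, it \textit{admits a choice}) if it is the initial letter of an admissible path, possibly of length one, whose terminal letter lies in a gate with at least two elements. Otherwise it is \textit{dead}. Thus a dead letter is alone in its gate, and if $a$ is dead and $a \to b$, then $b$ is dead. A gate is called live or dead according as its letters are, and the \textit{number of choices} admitted by a vertex is the number of live gates at it.

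The separated graph $(E,C)$ satisfies \textit{Condition} (\textit{K}) if each vertex on a cycle admits exactly one choice and is the base of at least two base-simple cycles up to inversion. A non-separated graph satisfies the \textit{classical Condition} (\textit{K}) if each vertex on a closed path is the base of at least two base-simple closed paths.
\end{definition}

\begin{definition}
The $*$-algebra $\Lab(E,C)$ over $K$ and the $C^*$-algebra $\mathcal{O}(E,C)$ are universal for generators $E^0 \sqcup E^1$ and the following relations:
\begin{enumerate}
\item[(a)] the vertices are pairwise orthogonal projections;
\item[(b)] $r(e)e=e=es(e)$ for $e \in E^1$;
\item[(c)] $e^*f=\delta_{e,f}s(e)$ for $e,f \in X \in C$, and $v=\sum_{e \in X}ee^*$ for $X \in C_v$;
\item[(d)] the elements $w^*w$, with $w$ a product of edges and their adjoints, commute.
\end{enumerate}
Relation (d) is tameness, in the form given in \cite[Definition 2.4]{AE2}.
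\end{definition}

We evaluate words in these algebras by reading $e^{-1}$ as $e^*$. Letters are partial isometries, so every $w^*w$ is a projection by (d) and induction on the length of $w$. By (a)--(c), any two letters satisfy
\begin{equation}\label{eq:Zero}
ba=0 \quad \text{unless } a \to b \text{ or } b=a^{-1}.
\end{equation}
Moreover $a^*a=s(a)$ whenever $a$ is alone in its gate, and therefore
\begin{equation}\label{eq:Dead}
\mu^*\mu=s(\mu) \quad \text{if $\mu$ is admissible with a dead initial letter.}
\end{equation}

\begin{definition}
Let $\F$ be the free group on $E^1$. Its elements are identified with reduced words, and its product is written with a dot. We view $\F$ as a tree, with a \textit{step} labelled $a$ from $\gamma$ to $a \cdot \gamma$ for every letter $a$. Right translations are label-preserving automorphisms of this tree.

A \textit{configuration at} $v \in E^0$ is a subtree $\xi \ni 1$ such that, for every $\gamma \in \xi$, the set of letters $\{a \mid a \cdot \gamma \in \xi\}$ consists of exactly one letter from each gate at $r(\gamma)$. Here $r(1):=v$, and otherwise $r(\gamma)$ is the range of the terminal letter. The configurations at $v$ form a compact space $\Omega_v \subset \{0,1\}^\F$. The partial action $\theta=\theta^{(E,C)}$ of $\F$ on $\Omega:=\bigsqcup_v \Omega_v$ is given by
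$$\Omega_{\gamma^{-1}}:=\{\xi \in \Omega \mid \gamma \in \xi\} \andspace \theta_\gamma(\xi):=\xi \cdot \gamma^{-1} \in \Omega_{r(\gamma)} \text{ for } \xi \in \Omega_{\gamma^{-1}}.$$
It is \textit{essentially free} if, for each closed invariant $Z \subset \Omega$ and each $g \ne 1$, the fixed points of $g$ in $Z$ have empty interior in $Z$. Finally, $\mathcal{O}^r(E,C):=C_0(\Omega) \rtimes_r \F$; see \cite{Exel} for partial crossed products.
\end{definition}

Every element $\gamma \ne 1$ of a configuration at $v$ is an admissible path with source $v$. Conversely, an admissible path with source $v$ and a dead initial letter belongs to \textit{every} configuration at $v$, since each of its letters is alone in its gate. Note also that the stabiliser of $\xi$ is the group $\{h \in \F \mid \xi \cdot h=\xi\}$, which is contained in $\xi$.

\begin{remark}\label{rem:Rep}
There is a surjection $\mathcal{O}(E,C) \to \mathcal{O}^r(E,C)$ with $v \mapsto 1_{\Omega_v}$ and $e \mapsto 1_{\Omega_e}\delta_e$. Indeed, (a)--(c) hold because $\Omega_{e^{-1}}=\Omega_{s(e)}$ and $\Omega_v=\bigsqcup_{e \in X}\Omega_e$ for $X \in C_v$, while (d) holds because each $w^*w$ lands in $C_0(\Omega)$. As configurations are subtrees, a reduced word $g$ is sent to $1_{\Omega_g}\delta_g$. The functions $1_{\Omega_v}$ and $1_{\Omega_g}$, $g \ne 1$, generate $C_0(\Omega)$ by the Stone--Weierstrass theorem, so the map is onto.

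For $\xi \in \Omega$, let $\pi_\xi$ be the regular representation of $\mathcal{O}^r(E,C)$ at $\xi$, that is, the GNS representation of the canonical conditional expectation followed by evaluation at $\xi$. It acts on the standard basis of $\ell^2(\xi)$ by
$$\pi_\xi(v)\varepsilon_\gamma=\delta_{v,r(\gamma)}\varepsilon_\gamma \andspace \pi_\xi(a)\varepsilon_\gamma=\begin{cases} \varepsilon_{a \cdot \gamma} & \text{if } a \cdot \gamma \in \xi, \\ 0 & \text{otherwise.} \end{cases}$$
The same formulas define a representation of $\Lab(E,C)$ on the $K$-vector space with basis $(\varepsilon_\gamma)_{\gamma \in \xi}$: relations (a)--(c) hold by the definition of a configuration, and every $w^*w$ acts diagonally.
\end{remark}

Recall from \cite{Ara} that a ring is an \textit{exchange ring} if for each element $x$ there are elements $y,z$ and an idempotent $e$ with $e=xy=x+z-xz$. A $C^*$-algebra has \textit{real rank zero} if each self-adjoint element is a limit of self-adjoint elements with finite spectrum \cite{BP}.

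\begin{remark}\label{rem:Quoted}
We shall use the following standard results.
\begin{enumerate}
\item[(I)] Let $F$ be a finite graph. A graded homomorphism from $L_K(F)$ to a $\mathbb{Z}$-graded algebra is injective if it kills no vertex \cite[Theorem 4.8]{Tomforde}. So is a $*$-homomorphism $C^*(F) \to B$ which kills no vertex and intertwines the gauge action with a circle action on $B$ \cite[Theorem 2.1]{BPRS}.
\item[(II)] If a finite graph $F$ satisfies the classical Condition (K), then $L_K(F)$ is an exchange ring \cite[Theorem 4.5]{APS} and $C^*(F)$ has real rank zero \cite[Theorem 3.5]{Jeong}.
\item[(III)] The exchange property and real rank zero pass to quotients, direct limits and corners \cite{Ara,ALM,BP}.
\item[(IV)] The reduced $C^*$-algebra of a free group has no projections other than $0$ and $1$ \cite{PV}. (Infinite rank follows from finite rank by taking direct limits.)
\end{enumerate}
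\end{remark}

\section{Orienting the edges}
In this section, we extract from Condition (K) the combinatorial information needed later. Some edges come with a natural direction, and we start with those.

\begin{definition}
Let $R$ be the set of dead letters whose inverses are live. We also regard $R$ as a subgraph of $\hat{E}$ with vertex set $E^0$. Note that $R$ and $R^{-1}$ have no letter in common.
\end{definition}

\begin{lemma}\label{lem:R}
The following hold in any finitely separated graph.
\begin{enumerate}
\item If $a \in R$ and $a \to b$, then $b \in R$.
\item Every closed path in $R$ is a cycle.
\item If $\alpha$ is a cycle based at a vertex which admits exactly one choice, then $\alpha$ or $\alpha^{-1}$ is a path in $R$.
\end{enumerate}
Consequently, if $(E,C)$ satisfies Condition \textup{(K)}, then every cycle lies in $R$ or in $R^{-1}$, and $R$ satisfies the classical Condition \textup{(K)}.
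\end{lemma}
\begin{proof}
(1) The letter $b$ is dead since $a \to b$, and $b^{-1}$ is live since $b^{-1} \to a^{-1}$.

(2) If $a,b \in R$ and $r(a)=s(b)$, then $a^{-1}$ is live and $b$ is dead. They therefore lie in different gates, so $a \to b$.

(3) Let $a$ and $z$ be the initial and terminal letters of $\alpha$. Then $a$ and $z^{-1}$ lie in different gates at $s(\alpha)$, and one of these is the live gate. Indeed, a live letter $b$ in a third gate would make $b\alpha$ admissible, so that $a$ would be live as well. After possibly inverting $\alpha$, we may thus assume that $z^{-1}$ is live and $a$ is dead. Since $a^{-1} \to z^{-1}$, we get $a \in R$, and (1) applies.
\end{proof}

All the remaining edges can now be oriented at once.

\begin{proposition}\label{prop:Orient}
If $(E,C)$ satisfies Condition \textup{(K)}, then there is a set of letters $S \supset R$ such that
\begin{enumerate}
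\item $S$ contains exactly one of $e$ and $e^{-1}$ for each $e \in E^1$,
\item if $a \in S$ and $a \to b$, then $b \in S$,
\item every cycle with letters in $S$ lies in $R$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $N$ be the set of letters outside $R \cup R^{-1}$. No cycle has its letters in $N$, so the transitive closure of the relation $\to$ on $N$ is a strict partial order. Extend it to a strict total order $<$ on $N$, and set
$$S:=R \cup \{a \in N \mid a^{-1}<a\}.$$
Then (1) is clear, and (3) follows from Lemma~\ref{lem:R}. For (2), we may assume that $a \in N$ by Lemma~\ref{lem:R}(1). We cannot have $b \in R^{-1}$, for then $b^{-1} \to a^{-1}$ would give $a^{-1} \in R$. Hence either $b \in R$, or $b \in N$ and
$$b^{-1}<a^{-1}<a<b$$
by \eqref{eq:Sym}. In both cases $b \in S$.
\end{proof}

The next lemma is only needed when $E$ is infinite.

\begin{lemma}\label{lem:Exhaust}
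If $(E,C)$ satisfies Condition \textup{(K)}, then each finite subgraph $G_0 \subset E$ is contained in a finite subgraph $G \subset E$ such that $R \cap \hat{G}$ satisfies the classical Condition \textup{(K)}.
\end{lemma}
\begin{proof}
Consider the finitely many strongly connected components $Q$ of $R$ which contain both a closed path and a vertex of $G_0$. In each of them, choose a finite strongly connected subgraph $Q'$ containing $Q \cap \hat{G}_0$ as well as two distinct base-simple closed paths with a common base. Let $G$ be obtained from $G_0$ by adding the vertices and edges underlying the graphs $Q'$.

Since $R$ and $R^{-1}$ share no letter, $R \cap \hat{G}$ is the union of $R \cap \hat{G}_0$ and the graphs $Q'$, so each of its closed paths lies in some $Q'$. If a vertex of $Q'$ were the base of only one base-simple closed path in $Q'$, then this path would contain every edge of $Q'$ and could not repeat an intermediate vertex. Thus $Q'$ would be a single circuit, contrary to its choice.
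\end{proof}

\section{Degeneracy of the tame algebras}
Throughout this section, $(E,C)$ satisfies Condition (K), $S$ is as in Proposition~\ref{prop:Orient}, and $A$ denotes either $\Lab(E,C)$ or $\mathcal{O}(E,C)$. Give the vertices degree $0$, the letters in $S$ degree $1$ and their inverses degree $-1$. The defining relations are homogeneous, so this yields a $\mathbb{Z}$-grading of $\Lab(E,C)$ and a circle action on $\mathcal{O}(E,C)$.

By \eqref{eq:Zero}, a word in $S$ is zero in $A$ unless it is admissible. Moreover, we never have $a \to b^{-1}$ for $a,b \in S$, so \eqref{eq:Zero} also gives
\begin{equation}\label{eq:Orth}
b^*a=0 \quad \text{for distinct } a,b \in S.
\end{equation}

\begin{definition}
Fix a finite subgraph $G \subset E$ and set $P:=S \cap \hat{G}^1$. Let $A_G \subset A$ be the $*$-subalgebra generated by $G^0 \cup G^1$, closed in the $C^*$-case. Let $D \subset A_G$ be the algebra generated by the commuting projections
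$$v \quad (v \in G^0), \qquad bb^* \quad (b \in P), \qquad \mu^*\mu \quad (\mu \text{ a non-empty word in } P).$$
The minimal non-zero projections of $D$ will be called \textit{atoms}.
\end{definition}

\begin{lemma}\label{lem:D}
The algebra $D$ is finite-dimensional, and $a^*Da \subset D$ for all $a \in P$. If $a \in P$ is dead, then any atom $q \le aa^*$ equals $aa^*$.
\end{lemma}
\begin{proof}
Let $\mu=a_n \cdots a_1$ be an admissible word in $P$ with $n>|P|$. Then $a_i=a_j$ for some $i<j \le |P|+1$, so $a_{j-1} \cdots a_i$ is a cycle. By Proposition~\ref{prop:Orient}(3), the letter $a_i$ is dead, and hence so are all later letters. Now \eqref{eq:Dead} gives $\mu^*\mu=\nu^*\nu$ for $\nu:=a_i \cdots a_1$, which has length at most $|P|$. Thus $D$ is generated by finitely many commuting projections, so it is finite-dimensional.

For $a \in P$, the map $x \mapsto a^*xa$ is multiplicative on $D$, because $aa^*$ commutes with $D$. It sends $v$ and $bb^*$ to $0$ or $a^*a$, by \eqref{eq:Orth}, and it sends $\mu^*\mu$ to $(\mu a)^*(\mu a)$. Hence $a^*Da \subset D$. If $a$ is dead, then each of these images is $0$ or $s(a)$ by \eqref{eq:Dead}, so $a^*Da$ consists of scalar multiples of $s(a)$. An atom $q=a(a^*qa)a^*$ below $aa^*$ is then a scalar multiple of $aa^*$, hence equal to it.
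\end{proof}

\begin{theorem}\label{thm:Graph}
There is a finite non-separated graph $F$ such that $A_G \cong L_K(F)$ if $A=\Lab(E,C)$, and $A_G \cong C^*(F)$ if $A=\mathcal{O}(E,C)$. If $R \cap \hat{G}$ satisfies the classical Condition \textup{(K)}, then so does $F$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:D}, there are finitely many atoms, and each projection of $D$ is the sum of the atoms below it. Set
$$F^0:=\{\text{atoms}\} \andspace F^1:=\{(a,p) \in P \times F^0 \mid p \le a^*a\}.$$
For fixed $a \in P$, the projections $a^*qa \in D$ with $q \in F^0$ are orthogonal with sum $a^*a$. Given $(a,p) \in F^1$, there is therefore a unique atom $q$ with $p \le a^*qa$, and we let the edge $(a,p)$ run from $p$ to $q$. Observe that $q \le aa^*$, since $q$ is an atom and $qa \ne 0$.

We claim that the atoms and the elements $t_{(a,p)}:=ap$ satisfy the Cuntz--Krieger relations of $F$. First, \eqref{eq:Orth} gives
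$$t_{(a,p)}^*t_{(b,p')}=pa^*bp'=\delta_{a,b}\delta_{p,p'}p.$$
Next, if $(a,p)$ has range $q$, then $qap=a(a^*qa)p=ap$. Finally, an atom $q$ which receives an edge lies below $aa^*$ for some $a \in P$, and this $a$ is unique by \eqref{eq:Orth}. The edges with range $q$ are thus the $(a,p)$ with $p \le a^*qa$, and
$$q=a(a^*qa)a^*=\sum_{p \le a^*qa}t_{(a,p)}t_{(a,p)}^*.$$
We obtain a $*$-homomorphism from $L_K(F)$, respectively $C^*(F)$, to $A_G$. It is onto, because each vertex of $G$ is a sum of atoms, each $a \in P$ equals $\sum_{p \le a^*a}t_{(a,p)}$, and $G^1 \subset P \cup P^{-1}$. It is injective by Remark~\ref{rem:Quoted}(I), since the atoms are non-zero of degree $0$ and the $t_{(a,p)}$ have degree $1$.

For the last assertion, call $a$ the \textit{label} of the edge $(a,p)$. If $(b,q)(a,p)$ is a path in $F$, then $bap=t_{(b,q)}t_{(a,p)} \ne 0$, so $a \to b$. Now let $p$ be the base of a closed path in $F$. The label $\mu$ of this path is a cycle, so it is a closed path in $R \cap \hat{G}$ by Proposition~\ref{prop:Orient}(3). Let $v$ be its base and $z$ its terminal letter. Then $p=zz^* \le v$ by Lemma~\ref{lem:D}.

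By the same lemma, for every letter $b$ of $R \cap \hat{G}$ and every atom $q \le s(b)=b^*b$, the edge $(b,q)$ runs from $q$ to $bb^* \le r(b)$. Choose distinct base-simple closed paths $\beta_1,\beta_2$ at $v$ in $R \cap \hat{G}$. Following their letters one at a time, we see that both $\mu\beta_1$ and $\mu\beta_2$ label paths from $p$ to $zz^*=p$. If $F$ had only one base-simple closed path at $p$, then both of these paths would be powers of it. One of $\beta_1,\beta_2$ would then be a terminal subpath of the other, which is impossible for distinct base-simple closed paths.
\end{proof}

\begin{corollary}\label{cor:Limit}
The algebras $\Lab(E,C)$ and $\mathcal{O}(E,C)$ are direct limits of Leavitt path algebras, respectively graph $C^*$-algebras, of finite graphs satisfying the classical Condition \textup{(K)}. If $E$ is finite, then they are themselves of this form.
\end{corollary}
\begin{proof}
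The finite subgraphs $G$ for which $R \cap \hat{G}$ satisfies the classical Condition (K) form a directed family with union $E$, by Lemma~\ref{lem:Exhaust}. Hence $A=\varinjlim A_G$, and a sequence of subgraphs suffices if $E$ is countable. If $E$ is finite, take $G=E$.
\end{proof}

\begin{example}
Let $E$ consist of four edges with a common range $v$ and distinct sources different from $v$, and let $C_v=\{\{x_1,x_2\},\{y_1,y_2\}\}$. We may take $S=\{x_1,x_2,y_1^{-1},y_2^{-1}\}$ and $G=E$. The atoms are $q_{ij}:=x_ix_i^*y_jy_j^*$, $p_{ij}:=x_i^*q_{ij}x_i$ and $s(y_j)$. The graph $F$ has an edge from $p_{ij}$ to $q_{ij}$ and one from $q_{ij}$ to $s(y_j)$. We recover the isomorphism $\mathcal{O}(E,C) \cong M_3(\mathbb{C})^4$ noted in \cite[Section 5]{Lolk}.
\end{example}

\section{Essential freeness, real rank zero and the exchange property}
We now turn to the partial action, beginning with the case in which Condition (K) holds.

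\begin{proposition}\label{prop:Free}
If $(E,C)$ satisfies Condition \textup{(K)}, then $\theta$ is essentially free.
\end{proposition}
\begin{proof}
Let $\xi$ be fixed by $g \ne 1$. It suffices to approximate $\xi$ by points of its orbit which are not fixed by $g$. Write $g=\gamma^{-1}\alpha\gamma$ without cancellation and with $\alpha$ cyclically reduced. Then $\gamma \in \xi$, so after applying the homeomorphism $\theta_\gamma$ we may assume that $g=\alpha$. Since $\alpha\alpha \in \xi$, the word $\alpha$ is a cycle, say based at $v$. After possibly inverting it, we may assume that it lies in $R$.

Let $a$ be a dead letter and $\eta,\eta' \in \Omega_{s(a)}$. Both configurations contain all admissible paths with initial letter $a$, so no word in the symmetric difference $\eta \triangle \eta'$ has initial letter $a$. Passing to
$$\theta_a(\eta) \triangle \theta_a(\eta')=(\eta \triangle \eta') \cdot a^{-1}$$
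therefore makes each such word one letter longer. It follows that $\theta_\alpha$ is an injective self-map of $\Omega_v$, and that $\theta_\alpha^n(\eta)$ converges to $\xi$ for every $\eta \in \Omega_v$. In particular, $\xi$ is its only fixed point. So if $\eta \in \Omega_v$ is any point of the orbit other than $\xi$, the sequence $\theta_\alpha^n(\eta)$ is as required.

To find such a point, take distinct base-simple closed paths $\beta_1,\beta_2$ at $v$ in $R$. Both belong to $\xi$. If both fixed $\xi$, then $\beta_1^{-1} \cdot \beta_2$ would belong to $\xi$ and so be admissible. But neither path is a terminal subpath of the other, so this reduced word has its initial letter in $R$ and its terminal letter in $R^{-1}$, contradicting Lemma~\ref{lem:R}(1). Hence we may take $\eta=\theta_{\beta_i}(\xi)$ for some $i$.
\end{proof}

The next two lemmas yield all the converse implications.

\begin{lemma}\label{lem:Periodic}
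If $(E,C)$ does not satisfy Condition \textup{(K)}, then some configuration with non-trivial stabiliser is isolated in its orbit.
\end{lemma}
\begin{proof}
Let $\alpha$ be a cycle based at a vertex $v$ where Condition (K) fails. The initial subwords of the powers $\alpha^n$, $n \in \mathbb{Z}$, form a line in $\F$, which we call the \textit{axis}. It is invariant under right translation by $\alpha$ and uses two different gates at each of its points.

Let $\omega$ be any subtree containing the axis, such that $\omega \cdot \alpha=\omega$, the set $\omega/\langle \alpha \rangle$ is finite, and the steps of $\omega$ leaving any $\gamma \in \omega$ have their labels in distinct gates at $r(\gamma)$. Choose a \textit{default} letter in every gate. At each point of $\omega$ and for each gate not yet used there, attach the step labelled by the default letter. Do the same at the new points, and continue indefinitely. The result is a configuration $\xi \supset \omega$ in which every \textit{outward} step, meaning a step that increases the distance to $\omega$, has a default label. The construction commutes with right translation by $\alpha$, so $\alpha$ fixes $\xi$, and the set $\{\theta_\gamma(\xi) \mid \gamma \in \omega\}$ is finite. It therefore suffices to choose $\omega$, the default letters and an open set $U \ni \xi$ so that
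\begin{equation}\label{eq:Avoid}
\theta_\gamma(\xi) \notin U \quad \text{for all } \gamma \in \xi \setminus \omega.
\end{equation}

\textit{Case 1: at some point of the axis, there is a live gate which the axis does not use.} The choice of $v$ plays no role in this case, so by cyclically permuting $\alpha$ we may assume that the point is $1$. Take an admissible path $\beta$ which starts in this gate and whose terminal letter $x$ is not alone in its gate. Let $\omega$ be the axis with a path labelled $\beta$ attached at each $\alpha^n$, choose all default letters different from $x$, and set
$$U:=\{\eta \in \Omega \mid \beta,\beta\alpha \in \eta\}.$$
Suppose that $\gamma \in \xi \setminus \omega$ and $\theta_\gamma(\xi) \in U$. Then $\xi$ contains two paths starting at $\gamma$, labelled $\beta$ and $\beta\alpha$. Their first steps differ, and only one step from $\gamma$ leads towards $\omega$, so one of the paths starts outward. As it does not backtrack, its last step is outward too. But that step is labelled $x$, a contradiction.

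\textit{Case 2: at each point of the axis, all unused gates are dead.} Let $\omega$ be the axis, choose the default letters arbitrarily, and set $U:=\Omega_v$. Every outward step of $\xi$ now has a dead label. If $v$ admits no choices, then each configuration at $v$ consists of all admissible paths with source $v$, so $\Omega_v=\{\xi\}$ and we are done. Assume then that $v$ admits a choice, and that \eqref{eq:Avoid} fails for some $\gamma$, so that $r(\gamma)=v$.

The terminal letter $z$ of $\gamma$ is dead, hence so is every gate at $v$ other than that of $z^{-1}$. Thus $v$ admits exactly one choice. By Lemma~\ref{lem:R}(3) we may assume that $\alpha$ lies in $R$, since $\alpha^{-1}$ has the same axis. As Condition (K) fails at $v$, Lemma~\ref{lem:R}(2) shows that $R$ has only one base-simple closed path $\sigma$ at $v$. For large $n$, the reduced word $\gamma \cdot \alpha^n \in \xi$ has the same initial letter as $\alpha$ and has range $v$. By Lemma~\ref{lem:R}(1), it is a closed path in $R$. So $\alpha$ and $\gamma \cdot \alpha^n$ are both powers of $\sigma$, which places $\gamma$ on the axis, a contradiction.
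\end{proof}

\begin{lemma}\label{lem:Obstruct}
Suppose that a configuration $\xi$ with stabiliser $H \ne \{1\}$ is isolated in its orbit. Then $\theta$ is not essentially free, $\Lab(E,C)$ is not an exchange ring, and $\mathcal{O}^r(E,C)$ does not have real rank zero.
\end{lemma}
\begin{proof}
Choose a basic open set
$$U=\{\eta \in \Omega_v \mid B \subset \eta,\ B' \cap \eta=\emptyset\}, \qquad B,B' \subset \F \setminus \{1\} \text{ finite},$$
which meets the orbit of $\xi$ exactly in $\xi$. Then it also meets the orbit closure only in $\xi$, so $\theta$ is not essentially free. In either algebra, consider the projection
$$p:=v\prod_{\beta \in B}\beta^*\beta\prod_{\beta \in B'}(v-\beta^*\beta).$$
In the representation of Remark~\ref{rem:Rep}, $p$ fixes $\varepsilon_\gamma$ if $\theta_\gamma(\xi) \in U$, that is if $\gamma \in H$, and it kills $\varepsilon_\gamma$ otherwise.

Let $w$ be a word with image $g \in \F$, and let $h \in H$. Then $w$ sends $\varepsilon_h$ to $\varepsilon_{g \cdot h}$ if the walk from $h$ labelled $w$ stays in $\xi$, and to $0$ otherwise. Which of these happens does not depend on $h$, because $\xi \cdot h=\xi$. Hence $pwp$ acts on the span of $(\varepsilon_h)_{h \in H}$ either as $0$ or as left translation by $g \in H$. Each $g \in H \setminus \{1\}$ is obtained from its reduced word, and $p$ acts as the identity. We thus get surjections
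$$p\Lab(E,C)p \to K[H] \andspace p\mathcal{O}^r(E,C)p \to C_r^*(H).$$

The group $H$ is a non-trivial subgroup of $\F$, so it is free. By Remark~\ref{rem:Quoted}(IV), the algebra $C_r^*(H) \ne \mathbb{C}$ does not have real rank zero. The ring $K[H]$ maps onto $K[t,t^{-1}]$, whose only idempotents are $0$ and $1$. The exchange property for the latter ring would make $x$ or $1-x$ invertible for every $x$, and this fails for $x=t+t^2$. Now apply Remark~\ref{rem:Quoted}(III).
\end{proof}

It only remains to collect the implications.

\begin{theorem}[{\cite[Theorem 6.13]{Lolk}}]\label{thm:Main}
For a finitely separated graph $(E,C)$, the following conditions are equivalent:
\begin{enumerate}
\item Condition \textup{(K)} holds for $(E,C)$.
\item The partial action $\theta^{(E,C)}$ is essentially free.
\item The real rank of $\mathcal{O}(E,C)$ is zero.
\item The real rank of $\mathcal{O}^r(E,C)$ is zero.
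\item $\Lab(E,C)$ has the exchange property.
\item $\mathcal{O}(E,C) \cong \varinjlim C^*(F_i)$ for finite non-separated graphs $F_i$ such that each $C^*(F_i)$ has real rank zero.
\item $\Lab(E,C) \cong \varinjlim L_K(F_i)$ for finite non-separated graphs $F_i$ such that each $L_K(F_i)$ is an exchange ring.
\end{enumerate}
When $(E,C)$ is finite, they are also equivalent to each of the following:
\begin{enumerate}
\item[\textup{(6')}] $\mathcal{O}(E,C) \cong C^*(F)$ for a finite non-separated graph $F$ such that $C^*(F)$ has real rank zero.
\item[\textup{(7')}] $\Lab(E,C) \cong L_K(F)$ for a finite non-separated graph $F$ such that $L_K(F)$ is an exchange ring.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). Then (2) holds by Proposition~\ref{prop:Free}. Corollary~\ref{cor:Limit} and Remark~\ref{rem:Quoted}(II) give (6) and (7), as well as (6') and (7') in the finite case. By Remark~\ref{rem:Quoted}(III) and the surjection of Remark~\ref{rem:Rep}, we have
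$$(6') \Rightarrow (6) \Rightarrow (3) \Rightarrow (4) \andspace (7') \Rightarrow (7) \Rightarrow (5).$$
Finally, each of (2), (4) and (5) implies (1) by Lemma~\ref{lem:Periodic} and Lemma~\ref{lem:Obstruct}.
\end{proof}

\end{document}
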